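\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f^p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Generators for $p$-adic Siegel modular forms]{Eisenstein measures as generators for $p$-adic Siegel modular forms}
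\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partial sums $\sum_{T\equiv b \bmod p^m}a(T)q^T$ of one Siegel Eisenstein series generate the $p$-adic Siegel modular forms of level one, locally on the Igusa tower. This holds in every degree and for every prime $p$. The corresponding global statement is false in degree $24$. The proof gives a Galois correspondence for all fields of modular functions mod $p$ that are closed under taking partial sums.

We also prove the analogue, for Siegel modular forms of every degree, of Hida's theorem on the linear independence of Serre--Tate expansions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Eisenstein series are the oldest source of generators for rings and fields of modular forms. Over $\mathbb{C}$, Siegel proved that they generate the field of modular functions of level one in every degree $g$ \cite{Sie}. In the $p$-adic theory of degree one, Katz gave explicit generators for the ring of divided congruences \cite{Ka75}. The Eisenstein measure of an elliptic curve comes from expanding a Weierstrass coordinate along the formal group, so it is directly tied to the curve.

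Neither approach applies to $p$-adic forms of higher degree. Siegel's argument is archimedean, and no analogue of the Weierstrass description is known for Siegel Eisenstein series. This leaves the question of whether an Eisenstein measure generates the $p$-adic Siegel modular forms, or even whether its value at an ordinary abelian variety determines that variety.

This paper answers both questions. By a \emph{partial sum} of a form $f=\sum a(T)q^T$, we mean a series
\[
f_b=\sum_{T\equiv b \bmod p^m}a(T)q^T .
\]
The main result is Theorem \ref{main}. It concerns any Siegel modular form $f$ mod $p$ whose nonzero coefficients have indices spanning the quadratic forms mod $p$. It says that, locally on the Igusa tower, the partial sums of $f$ generate every function that has the symmetries of $f$. Applied to an Eisenstein series of level one (Corollary \ref{eis}), it shows that the values of the Eisenstein measure generate all $p$-adic forms of level one, once we allow explicit denominators that have no common zero. In particular, the reduction mod $p$ of the Eisenstein measure determines the abelian variety. Proposition \ref{leech} shows that the denominators cannot be removed in general.

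The method has two further consequences. Theorem \ref{galois} classifies all subfields of the function field of the Igusa tower that are closed under taking partial sums. Theorem \ref{indep} shows that Serre--Tate expansions, taken at any ordinary points and in any multiplicative coordinates, are linearly independent unless an isogeny relates two of the coordinate systems.

\subsection{Context and earlier work}

Twisting a $q$-expansion by a continuous function of the index is due, for $g=1$, to Katz and Gouv\^ea \cite{Go}. Howe interpreted it as the action of a formal torus \cite{Ho}; see \cite{GvHH} for higher rank. Eisenstein measures whose test functions depend on the whole matrix index were constructed by Eischen \cite{Ei}. We know of no earlier generation theorem for them when $g\geq2$, although the ring of classical scalar forms over $\ZZ$ is known for $g=2$ by Igusa \cite{Ig}. The Serre--Tate expansion principle \cite{Hi04,CEFMV} says that the expansion at a given point determines the form. Corollary \ref{torelli} says that the expansion of a given form determines the point.

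The first independence theorem of the type of Theorem \ref{indep} is Sinnott's, for rational functions on $\mathbb{G}_m$ \cite{Sin}. Hida proved one for Hilbert modular forms, and it is the geometric input to his work on $\mu$-invariants of Katz $p$-adic $L$-functions \cite{Hi10}. His proof relies on Chai's rigidity and monodromy results for Tate-linear subvarieties \cite{Ch}. That theory has since been extended \cite{DvH}, and it may offer another route to Theorem \ref{indep}, but we have not found the Siegel case in the literature. Our proof does not use it.

We do borrow three ideas. From Chai and Hida we take the view of global Serre--Tate parameters as Kummer classes, and the use of de Jong's theorem to pass from $p$-divisible groups to isogenies. Lemma \ref{cartier} adapts the finiteness argument for Cartier operators behind Christol's theorem \cite{Chr}. Differentiating a linear relation among Kummer classes, as in Section \ref{secindep}, is a standard device for unit equations in characteristic $p$; see \cite{Vo}.

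\subsection{Outline of the paper}

Section \ref{secback} fixes notation and states the results that we quote.

Section \ref{secpartial} contains the observation on which the paper rests: mod $p$, a nonzero partial sum is a Serre--Tate parameter times a $p^m$-th power. It also contains a criterion for isogeny in terms of these parameters.

Section \ref{secfields} deduces the Galois correspondence for fields. Section \ref{secrings} passes from fields to rings, proves the main theorem, and applies it to Eisenstein series.

Section \ref{secindep}, which uses only Sections \ref{secback} and \ref{secpartial}, treats linear independence. Section \ref{secone} specializes the results to elliptic modular forms.

\section{Conventions and Background}\label{secback}

\subsection{Conventions}

Fix a prime $p$ and an integer $g\geq1$. Put $d=g(g+1)/2$, $k=\overline{\FF}_p$ and $W=W(k)$. Let $B$ be the $\ZZ_p$-module of quadratic forms in $g$ variables, viewed as half-integral symmetric matrices $T$. The entries $T_{ii}$ and $2T_{ij}$ ($i<j$), listed as $T_1,\dots,T_d$, identify $B$ with $\ZZ_p^d$.

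For a reduced local $\FF_p$-algebra $L$, put
\[
\widehat L=\varprojlim_m L^\times/L^{\times p^m}.
\]
This is a $\ZZ_p$-module. If $L'/L$ is a separable algebraic extension of fields, then $L\cap L'^{p^m}=L^{p^m}$, so $\widehat L\to\widehat{L'}$ is injective.

\subsection{Background concerning the Igusa tower}

For $N\geq3$ prime to $p$ and $m\geq0$, let $X_{N,m}$ be the moduli space over $k$ of ordinary principally polarized abelian varieties $(A,\lambda)$ of dimension $g$, with a symplectic level $N$ structure and an isomorphism $\mu_{p^m}^g\cong A[p^m]^0$. These varieties are smooth and irreducible of dimension $d$, and the transition maps are finite \'etale \cite[IV.5, V.7]{FC}, \cite[\S8.4]{Hi04}. Put
\[
X=\varprojlim_{N,m} X_{N,m},\qquad \F=k(X),\qquad \overline V=\Gamma(X,\OO_X).
\]
A point of $X$ is a tuple $x=(A,\lambda,\eta,\iota)$, where $\eta$ is a symplectic basis of the prime-to-$p$ Tate module and $\iota\colon\mu_{p^\infty}^g\cong A[p^\infty]^0$.

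\subsubsection{The group action}
Let $G$ be the group of pairs $(\gamma,h)\in\GSp_{2g}(\Af)\times\GL_g(\ZZ_p)$ whose similitude $\nu(\gamma)$ is a positive element of $\ZZ_{(p)}^\times$, modulo the pairs $(z,z)$ with $z\in\ZZ_{(p)}^\times$. It acts on $X$ on the right. The point $x(\gamma,h)=(A',\lambda',\eta',\iota')$ is characterized by the existence of a prime-to-$p$ quasi-isogeny $\phi\colon A'\to A$ with
\[
\phi^*\lambda=\nu(\gamma)\lambda',\qquad \phi\eta'=\eta\gamma,\qquad \phi\iota'=\iota h .
\]
The induced left action on $\F$ is faithful, because the generic abelian variety has endomorphism ring $\ZZ$. We often denote an element of $G$ by the single letter $\gamma$.

Let $G^0\subset G$ consist of the pairs $(\gamma,c)$ with $c$ a scalar and $c^2=\nu(\gamma)$. It contains $\Sp_{2g}(\Af)$ as a normal subgroup, which we declare to be open. Let $K(N)\subset\Sp_{2g}(\Af)$ be the principal congruence subgroup of level $N$. An element fixed by $K(1)$ is said to have \emph{level one}.

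\subsubsection{Serre--Tate classes}
Let $L$ be a reduced local $\FF_p$-algebra. An extension of $\QQ_p/\ZZ_p$ by $\mu_{p^\infty}$ over $L$ amounts to a compatible system of $\mu_{p^m}$-torsors, and $\mu_{p^m}(L)=1$. Kummer theory therefore gives the following fact (compare \cite[\S8.7]{KM}).
\begin{enumerate}
\item[(S1)] Extensions of $(\QQ_p/\ZZ_p)^g$ by $\mu_{p^\infty}^g$ over $L$ are classified by $g\times g$ matrices $Q$ with entries in $\widehat L$. In additive notation, the homomorphisms from the extension $Q'$ to the extension $Q$ are the pairs $(h,e)$ of matrices over $\ZZ_p$, acting on the subgroup and the quotient, with $hQ'=Qe$.
\end{enumerate}
For $x\in X(L)$, the data $\iota$ and $\lambda$ make $A[p^\infty]$ such an extension, and its matrix is symmetric. List its entries on and above the diagonal as $Q_1,\dots,Q_d$, and define
\[
Q_x\colon B\to\widehat L,\qquad Q_x(T)=\prod_jQ_j^{T_j}.
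\]
By (S1), we have $Q_{x\gamma}(T)=Q_x(\gamma T)$, where $(\gamma,h)$ acts on $B$ by $T\mapsto\nu(\gamma)\,{}^th^{-1}Th^{-1}$. The kernel of this action is $G^0$.

With a suitable choice of sign, the classes $Q_j$ have the following standard descriptions; see \cite[Theorem 2.1]{Ka81} and \cite[Chapter III]{FC}.
\begin{enumerate}
\item[(S2)] At a point $x\in X(k)$, the completed local ring is $k[[t_1,\dots,t_d]]$, where the Serre--Tate coordinate $1+t_j$ represents $Q_j$.
\item[(S3)] On the Mumford family used to define $q$-expansions, $q^T$ represents $Q(T)$.
\end{enumerate}

\subsubsection{$p$-adic Siegel modular forms}
Let $V$ be the union over $N$ of the rings of functions on the formal Igusa towers of tame level $N$ over $W$. It contains the classical scalar forms over $W$ and the components of the vector-valued ones. (For $g=1$, poles at the cusps are allowed.) We have $V/pV\subset\overline V$. The $q$-expansion $\sum a(T)q^T$ is injective on $\overline V$, so an element of $V[1/p]$ with integral $q$-expansion lies in $V$. The indices $T$ have denominators prime to $p$, and we view them in $B$.

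The theta operators dual to the forms $d\log Q_j$ act on $V$ and multiply $a(T)$ by $T_j$. By the $q$-expansion principle, binomial polynomials in these operators preserve $V$. Mahler's theorem then shows that
\[
f|\varphi=\sum_T\varphi(T)a(T)q^T
\]
lies in $V$ for each $f\in V$ and each continuous $\varphi\colon B\to W$. For $\gamma\in G$, we have $\gamma(f|\varphi)=(\gamma f)|(\varphi\circ\gamma^{-1})$.

\subsection{Two theorems of de Jong}
We use the following results from \cite[Theorem 2.6, Criterion 2.5 and Corollary 1.2]{dJ}.
\begin{enumerate}
\item[(J1)] If $A'$ and $A$ are abelian varieties over a field finitely generated over $\FF_p$, then $\Hom(A',A)\otimes\ZZ_p=\Hom(A'[p^\infty],A[p^\infty])$.
\item[(J2)] Let $\OO$ be a discrete valuation ring of characteristic $p$, and let $A$ be an abelian variety over its fraction field. If $A[p^\infty]$ extends to a $p$-divisible group over $\OO$, then $A$ has good reduction, and that extension is the $p$-divisible group of the N\'eron model.
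\end{enumerate}

\section{Partial sums and Serre--Tate classes}\label{secpartial}

\subsection{A grading on the structure sheaf}

Fix $m\geq1$. Locally on $X$, choose units $u_1,\dots,u_d$ that represent $Q_1,\dots,Q_d$ modulo $p^m$-th powers. By (S2), the $du_j$ form a basis of $\Omega^1_X$. So the $u_j$ form a $p$-basis, and
\begin{equation}\label{grading}
\OO_X=\bigoplus_{b\in B/p^mB}\OO_X^{p^m}u^b .
\end{equation}
The summand of index $b$ depends neither on the $u_j$ nor on the lift of $b$ to $\ZZ^d$. Thus \eqref{grading} is a global grading. These gradings refine each other as $m$ grows.

Write $\F_b=\F^{p^m}u^b$, and let $f_b$ be the component of $f\in\F$ in $\F_b$. By construction,
\begin{equation}\label{key}
\text{a nonzero element of $\F_b$ represents $Q(b)$ modulo $p^m$-th powers.}
\end{equation}
We have $\gamma\F_b=\F_{\gamma b}$ for $\gamma\in G$. A subring of $\F$ is called \emph{stable} if it contains all the components of its elements, for all $m$.

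Let $\LL=\Frac k[[t_1,\dots,t_d]]$, and put $[b]=\prod(1+t_j)^{b_j}$ for $b\in B$. We grade $\LL$ by the subspaces $\LL_b=\LL^{p^m}[b]$. For $x\in X(k)$, let $e_x\colon\F\hookrightarrow\LL$ be the Serre--Tate expansion at $x$.

\begin{lem}\label{expansions}
The map $e_x$ sends $\F_b$ into $\LL_b$. For $f\in\overline V$, the $q$-expansion of $f_b$ is the partial sum $\sum_{T\equiv b}a(T)q^T$, and
\begin{equation}\label{amice}
e_x(f)\equiv\sum_{b\in B/p^mB}f_b(x)\,[b]\pmod{t_1^{p^m},\dots,t_d^{p^m}} .
\end{equation}
\end{lem}

\begin{proof}
By (S2), $e_x(u^b)$ is $[b]$ times the $p^m$-th power of a unit. A $p^m$-th power in $k[[t]]$ is congruent to its constant term, which gives \eqref{amice}. By (S3), the $q$-expansion of $f_b$ is a $p^m$-th power times a monomial $q^T$ with $T\equiv b$. So it involves only indices congruent to $b$. The second claim follows because $f=\sum f_b$.
\end{proof}

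The \emph{support} $\supp f\subset B$ of $f\in\F$ is the set of $T$ such that $f_{T\bmod p^m}\neq0$ for all $m$. By compactness, $f_b\ne0$ if and only if the coset $b$ meets $\supp f$.

\begin{lem}\label{support}
Let $f\in\F$ be nonconstant. Then $\supp f$ is stable under an open subgroup of $\GL_g(\ZZ_p)$. It is not contained in a finite union of submodules of $B$ of rank less than $d$.
\end{lem}

\begin{proof}
The element $f$ lies in some $k(X_{N,m})$, so an open subgroup fixes it and preserves its support. If $\supp f\subset\{0\}$, then $f$ is a $p^n$-th power for all $n$ in $\F$, hence in $k(X_{N,m})$, and so $f\in k$. Therefore $\supp f$ contains the orbit of some $T\neq0$. An open subgroup is Zariski dense in $\GL_g$, so the Zariski closure of this orbit is irreducible and stable under $\GL_g$. If it lay in a finite union of proper subspaces, it would lie in one of them. This is impossible, as $B\otimes\QQ_p$ is an irreducible representation.
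\end{proof}

\subsection{A criterion for isogeny}

\begin{prop}\label{isogeny}
Let $\Omega$ be a separable closure of a finitely generated extension of $k$. Let $x,x'\in X(\Omega)$ lie over the generic point of $X$. Suppose that $Q_x$ is injective and that $Q_{x'}=Q_x\circ\alpha$ for some $\alpha\in\GL(B)$. Then $x'=x\gamma$ for some $\gamma\in G$. If $\alpha=1$, then $\gamma\in G^0$.
\end{prop}

\begin{proof}
Write $x=(A,\lambda,\eta,\iota)$ and $x'=(A',\lambda',\eta',\iota')$. Choose a field $L$, finitely generated over $\FF_p$ and with separable closure $\Omega$, over which both polarized varieties are defined.

We first reduce to the case of a scalar $\alpha$. The group $\Gal(\Omega/L)$ acts on $\iota$ and $\iota'$ through two homomorphisms to $\GL_g(\ZZ_p)$. Their images are open, because the Igusa tower is irreducible and the points are generic. Both homomorphisms describe the Galois action on $Q_x(B)=Q_{x'}(B)$. Hence $\alpha$ conjugates one image in $\GL(B)$ to the other, and so normalizes the image of $\mathfrak{sl}_g(\QQ_p)$.

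The resulting automorphism of $\mathfrak{sl}_g(\QQ_p)$ is conjugation by an element of $\GL_g(\QQ_p)$. This is automatic for $g\leq2$, and it holds for $g\geq3$ because $B\otimes\QQ_p$ is not self-dual. By Schur's lemma, $\alpha$ is a scalar $a$ times the action of some $h\in\GL_g(\QQ_p)$. Since $\alpha B=B$, the elementary divisors of $h$ are all equal. So we may take $h\in\GL_g(\ZZ_p)$ and $a\in\ZZ_p^\times$. After translating $x'$ by an element of $\GL_g(\ZZ_p)$, we have $\alpha=a$.

By (S1), there is now an isomorphism $\beta\colon A'[p^\infty]\to A[p^\infty]$ over $\Omega$ that is the identity on $\mu_{p^\infty}^g$ and multiplication by $a$ on the \'etale quotient. The maps $\beta^*\lambda$ and $a\lambda'$ agree on the connected and \'etale parts, so they are equal.

Next, $\End(A[p^\infty]_\Omega)=\ZZ_p$. Indeed, an endomorphism is a pair $(h,e)$ with $hQ=Qe$. The $Q_j$ are linearly independent over $\ZZ_p$, so $hS=Se$ for every symmetric matrix $S$ over $\ZZ_p$. Taking $S=1$ gives $h=e$, and a matrix commuting with all symmetric matrices is scalar.

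Thus $\Hom(A'[p^\infty]_\Omega,A[p^\infty]_\Omega)=\ZZ_p\beta$. The Galois group preserves the equation $\beta^*\lambda=a\lambda'$, so it acts on $\beta$ through $\pm1$. After replacing $L$ by an extension of degree at most two, $\beta$ is defined over $L$. By (J1), $\Hom(A',A)$ is generated by an element $\phi=c\beta$ with $c\in\ZZ_p^\times$. This is an isogeny of degree prime to $p$. Also $\End(A')=\ZZ$, so $\phi^*\lambda$ is a positive integer multiple of $\lambda'$. Hence $x'=x\gamma$ with $\gamma=(\eta^{-1}\phi\eta',c)$.

If $Q_{x\gamma}=Q_x$, then $\gamma$ acts trivially on $B$ because $Q_x$ is injective. This proves the last assertion.
\end{proof}

\section{Fields generated by partial sums}\label{secfields}

\begin{prop}\label{field}
Let $E$ be a field with $k\subset E\subset\F$. Suppose that, for every $m$, the classes $b\in B/p^mB$ with $E\cap\F_b\neq0$ generate $B/p^mB$. Then $\F/E$ is a Galois extension, and its group is a compact subgroup of $G^0$.
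\end{prop}

\begin{proof}
These classes form a group, so $E$ contains nonzero homogeneous elements of every degree. In particular, $E$ contains a $p$-basis of $\F$, which is a separating transcendence basis over $k$. So a separable closure $\Omega$ of $\F$ is also a separable closure of $E$.

Let $x\in X(\Omega)$ be the tautological point. The map $Q_x$ is injective by \eqref{grading}. By \eqref{key}, each of its values is represented modulo $p^m$-th powers by an element of $E$, for every $m$. Hence $Q_{\sigma x}=Q_x$ for all $\sigma\in\Gal(\Omega/E)$. By Proposition \ref{isogeny}, $\sigma$ preserves $\F$ and acts on it as an element of $G^0$. So $\F/E$ is Galois with group $H\subset G^0$.

The subgroup of $H$ that fixes $k(X_{N,0})$ has finite index. Its elements preserve the isomorphism class of the generic abelian variety, so they are represented by pairs $(\gamma,\pm1)$ with $\gamma\in K(1)$. Since $(\gamma,-1)=(-\gamma,1)$ in $G$, it is a closed subgroup of $K(1)$. Hence $H$ is compact.
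\end{proof}

\begin{thm}[A Galois correspondence]\label{galois}
The assignment
\[
(H,\Lambda)\longmapsto\{f\in\F^H:\supp f\subset\Lambda\}
\]
is a bijection from the pairs consisting of a compact subgroup $H\subset G^0$ and an open submodule $\Lambda\subset B$ to the stable subfields of $\F$ that properly contain $k$.
\end{thm}

\begin{proof}
Let $E\supsetneq k$ be stable. The degrees of its nonzero homogeneous elements form subgroups $\Lambda_m\subset B/p^mB$, with surjective transition maps. Their limit $\Lambda$ is the union of the supports of the elements of $E$. By Lemma \ref{support}, $\Lambda\supset p^aB$ for some $a$.

Put $E_1=\{f\in\F:f^{p^a}\in E\}$. For $b\in B/p^mB$, the field $E$ has a nonzero element of degree $p^ab$ modulo $p^{m+a}$. This is the $p^a$-th power of an element of $E_1\cap\F_b$. By Proposition \ref{field}, $E_1=\F^H$ for a compact $H\subset G^0$. This field is stable, since $G^0$ preserves the gradings.

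For the grading by $B/p^aB$, the fields $E\subset E_1$ have the same part of degree zero, namely $E_1^{p^a}$. Each nonzero graded piece of a field is a line over its part of degree zero. So $E$ is the sum of the pieces of $E_1$ with degree in $\Lambda/p^aB$, as required.

Conversely, a compact $H$ contains a closed subgroup of $K(1)$ with finite index. Hence $\F/\F^H$ is Galois with group $H$, and $\F=\F^{p^m}\F^H$ for all $m$. So $\F^H$ is a stable field with nonzero elements of every degree. The set attached to $(H,\Lambda)$ is therefore a stable field. We recover $\Lambda$ from it as the union of the supports, and $H$ as the group that fixes it.
\end{proof}

\begin{lem}\label{maximal}
The only compact subgroup of $G^0$ that contains $K(1)$ is $K(1)$.
\end{lem}

\begin{proof}
The lattices in $\QQ_\ell^{2g}$ stable under $\Sp_{2g}(\ZZ_\ell)$ are the multiples of $\ZZ_\ell^{2g}$. So a compact $H\supset K(1)$ meets $\Sp_{2g}(\Af)$ in $K(1)$, and each $(\gamma,c)\in H$ normalizes $K(1)$. Then $\gamma$ carries the standard lattice to a rational multiple of itself. After scaling by $\ZZ_{(p)}^\times$, it preserves that lattice. The positive rational number $\nu(\gamma)$ is then a unit at every prime. So $\nu(\gamma)=1$ and $c=\pm1$.
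\end{proof}

\section{Generators for $p$-adic Siegel modular forms}\label{secrings}

\subsection{Algebras closed under Frobenius decomposition}

Let $P=k[r_1^{\pm1},\dots,r_d^{\pm1}]$. In this subsection, $n$ denotes a multi-index, and $n<p^m$ means that $0\leq n_j<p^m$ for all $j$.

\begin{lem}\label{cartier}
Let $L$ be a separable algebraic extension of $\Frac P$. Let $C\subset L$ be a $P$-subalgebra such that
\begin{equation}\label{frob}
C=\bigoplus_{n<p^m}r^n\,(C\cap L^{p^m})\qquad\text{for all }m.
\end{equation}
Then $C$ is a filtered union of \'etale $P$-algebras.
\end{lem}

\begin{proof}
The $r_j$ form a $p$-basis of every intermediate field. So \eqref{frob} is inherited by the intersection of $C$ with such a field, and we may assume that $L/\Frac P$ is finite. Define operators $\kappa_n$ on $L$ by $a=\sum_{n<p}r^n(\kappa_na)^p$.

Let $\widetilde P$ be the integral closure of $P$ in $L$. It is a finite $P$-module, and $\sum_{n<p}r^n\widetilde P^{\,p}$ is a submodule of full rank. So this submodule contains $s\widetilde P$ for some nonzero $s\in P$, and also for every multiple of $s$. It follows that
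\begin{equation}\label{contract}
\kappa_n(s^{-j}\widetilde P)\subset s^{-\lceil(j+1)/p\rceil}\widetilde P\qquad(j\geq0).
\end{equation}
In particular, $C\cap\widetilde P[1/s]$ satisfies \eqref{frob}. Since $C$ is the filtered union of these algebras, it suffices to show that $C$ is \'etale when $C\subset\widetilde P[1/s]$.

Put $C^{(m)}=\{a\in L:a^{p^m}\in C\}$. These $P$-subalgebras of $\widetilde P[1/s]$ increase with $m$, and \eqref{frob} gives
\begin{equation}\label{step}
C^{(m)}=\bigoplus_{n<p}r^n\bigl(C^{(m+1)}\bigr)^p .
\end{equation}
The submodules $C^{(m)}\cap s^{-2}\widetilde P$ of a finite $P$-module are equal to a fixed module $M$ for all $m\geq m_0$, say.

Let $a\in C^{(m)}$. By \eqref{contract} and \eqref{step}, every sufficiently long composite of operators $\kappa_n$ sends $a$ into $M$. Hence $a\in P[M]\subset C^{(m_0)}$. Thus $C^{(m_0+1)}=C^{(m_0)}=P[M]$. Descending induction using \eqref{step} now gives $C=C^{(1)}=P[M]$.

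So $C$ is finitely generated over $P$ and equals $P\cdot C^p$. This forces $\Omega_{C/P}=0$. A domain that contains a normal noetherian domain and is unramified over it is \'etale over it \cite[I.9.5]{SGA}.
\end{proof}

\subsection{The generation theorem}

We call $f\in\overline V$ \emph{spanning} if the indices $T$ with $a(T)\neq0$ span $B/pB$. By a \emph{denominator} for $f$, we mean a nonzero product
\[
\delta=f_{b_1}\cdots f_{b_d},
\]
where $b_1,\dots,b_d$ is a basis of $B/p^mB$ for some $m\geq1$. Let $X_\delta\subset X$ be the open set where $\delta$ does not vanish.

\begin{thm}[Generation by the partial sums of one form]\label{main}
Let $f\in\overline V$ be spanning. Let $R$ be the $k$-algebra generated by its partial sums, and let $H$ be its stabilizer in $G^0$.
\begin{enumerate}
\item The group $H$ is compact, and $\Frac R=\F^H$.
\item The open sets $X_\delta$, for $\delta$ a denominator for $f$, cover $X$.
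\item Each $X_\delta$ is affine and is a pro-\'etale Galois cover of $\Spec R[1/\delta]$ with group $H$. In particular,
\[
R[1/\delta]=\Gamma(X_\delta,\OO_X)^H .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Proposition \ref{field} to $E=\Frac R$. An element of $G^0$ fixes $E$ if and only if it fixes $f$.

(2) It suffices to treat a point $x\in X(k)$. Choose a basis $c_1,\dots,c_d$ of $B/pB$ with every $f_{c_i}\neq0$. Then $e_x(f_{c_i})\neq0$. By \eqref{amice}, for $m$ large each $c_i$ has a lift $b_i\in B/p^mB$ with $f_{b_i}(x)\neq0$. So $x\in X_\delta$ for $\delta=\prod f_{b_i}$.

(3) Put $r_i=f_{b_i}$, $C=R[1/\delta]$ and $P=k[r_1^{\pm1},\dots,r_d^{\pm1}]$. On $X_\delta$, each $r_i$ is locally $u^{b_i}$ times the $p$-th power of a unit. So the $r_i$ are \'etale coordinates on $X_\delta$.

\emph{Step 1: $C$ is a filtered union of \'etale $P$-algebras.}
Each element of $R$ is a polynomial in elements that are homogeneous for a sufficiently fine grading. So $R$ is stable. The ring $C$ is stable as well, since $\delta^{p^m}$ has degree zero modulo $p^m$.

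Let $a\in C\cap\F^{p^i}$. Its components for the grading by $B/p^{i+1}B$ lie in $C$ and have degrees in $p^iB/p^{i+1}B$. Each such degree is that of a unit $r^{p^in}$ of $C$ with $n<p$. Hence
\[
C\cap\F^{p^i}=\bigoplus_{n<p}r^{p^in}\bigl(C\cap\F^{p^{i+1}}\bigr).
\]
Induction gives \eqref{frob} with $L=\F$, and Lemma \ref{cartier} applies. In particular, $C$ is normal.

\emph{Step 2: $X_\delta\to\Spec C$ is surjective.}
The zero ideal is the image of the generic point, so let $y$ be a nonzero prime of $C$. By Step 1, $C_y$ is dominated by the strict henselization of a local ring of $P$, which is regular. The order function of that ring gives a discrete valuation of $E$ centered at $y$.

Fix $N\geq3$ prime to $p$, and put $L=\F^{H\cap K(N)}$. This field is finite over $E$ and contains $k(X_{N,m})$ for all $m$. Extend the valuation to $L$, and let $\OO\subset L$ be its discrete valuation ring. Let $A$ be the universal abelian variety over $L$.

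For each large $m$, write $r_i$ as the sum of its components for the grading by $B/p^mB$. Since $r_i\notin y$, one of these components lies outside $y$. We obtain $d$ homogeneous units of $\OO$ whose degrees form a basis of $B/p^mB$. By \eqref{key} and the separability of $\F/L$, each class $Q_j\in\widehat L$ is represented modulo $p^m$-th powers by a unit of $\OO$. So $Q_j$ lies in $\varprojlim\OO^\times/\OO^{\times p^m}$. By (S1), $A[p^\infty]$ extends to an ordinary $p$-divisible group over $\OO$.

By (J2), $A$ has good ordinary reduction. Its polarization and level $N$ structure extend, so the valuation has a center on $X_{N,0}$. As $X$ is integral over $X_{N,0}$, any extension of the valuation to $\F$ has a center on $X$. This center lies in $X_\delta$ and maps to $y$.

\emph{Step 3: conclusion.}
Let $\widetilde P$ and $\widetilde C$ be the integral closures of $P$ and $C$ in $\F$. Zariski's main theorem, applied at a finite level containing the $r_i$, shows that $X_\delta$ is open in $\Spec\widetilde P$. Since $\widetilde P\subset\widetilde C\subset\Gamma(X_\delta,\OO_X)$, it is also open in $\Spec\widetilde C$.

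The ring $C$ is normal, so $\widetilde C^H=C$ and $H$ acts transitively on the fibers of $\Spec\widetilde C\to\Spec C$. The open set $X_\delta$ is $H$-stable, and it meets every fiber by Step 2. Hence $X_\delta=\Spec\widetilde C$. The cover is pro-\'etale, because both its source and its target are pro-\'etale over $\Spec P$.
\end{proof}

\begin{cor}\label{torelli}
Let $f\in\overline V$ be spanning, and let $x,x'$ be points of $X$ with values in an algebraically closed field. Then $f_b(x)=f_b(x')$ for all partial sums $f_b$ if and only if $x'\in xH$. If $f$ has level one, this says that $(A,\lambda,\iota)\cong(A',\lambda',\iota')$. For points over $k$, these conditions are also equivalent to $e_x(f)=e_{x'}(f)$.
\end{cor}

\begin{proof}
If the values agree, then both points lie in one $X_\delta$ and have the same image in $\Spec R[1/\delta]$. So they differ by an element of $H$. The converse is clear. The remaining assertions follow from Lemma \ref{maximal} and \eqref{amice}.
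\end{proof}

\begin{cor}\label{padic}
Let $f\in V$ have level one and spanning reduction. Let $\delta\in V$ be a product of $d$ partial sums of $f$ that reduces to a denominator. Then for every $F\in V$ of level one and every $n\geq1$, there is an $l\geq0$ such that $\delta^lF$ is congruent modulo $p^nV$ to a polynomial over $W$ in the partial sums of $f$.
\end{cor}

\begin{proof}
By Lemma \ref{maximal}, $H=K(1)$. Theorem \ref{main} therefore gives $\delta^lF=\Phi+pF_1$, where $\Phi$ is such a polynomial and $F_1\in V$ has level one. Apply induction on $n$ to $F_1$.
\end{proof}

\subsection{Eisenstein measures}

Let $E_w=\sum a_w(T)q^T$ be the Siegel Eisenstein series of level one and even weight $w>g+1$. Its coefficients are rational with bounded denominators.

For $g\geq2$, let $\UU\subset B$ be the compact open set of quadratic forms that are, modulo $p$, a product of two independent linear forms. For $g=1$, let $\UU=\ZZ_p^\times$. Then $a_w(T)\neq0$ for some $T\in\UU$. For $g=1$, take $T=1$. For $g\geq2$, take the form $px_1^2+x_1x_2+px_2^2$. Its coefficient is a coefficient of the Eisenstein series of degree two, and is a nonzero multiple of Cohen's number $H(w-1,4p^2-1)\neq0$ \cite[\S6]{EZ}.

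We can therefore choose $c\in\QQ^\times$ such that
\[
\int_{\UU}\varphi\,d\mu_w=c\sum_{T\in\UU}\varphi(T)a_w(T)q^T
\]
defines a $V$-valued measure $\mu_w$ on $\UU$ that is nonzero modulo $p$. The partial sums of its total mass are the measures of residue classes.

\begin{cor}\label{eis}
For every $g$, $p$ and $w$ as above, the reduction of $f=\mu_w(\UU)$ is spanning. Consequently:
\begin{enumerate}
\item The values of $\mu_w$ modulo $p$ generate the function field of the Igusa tower of level one.
\item The values of $\mu_w$ generate all $p$-adic Siegel modular forms of level one in the sense of Corollary \ref{padic}, with denominators that have no common zero on $X$.
\item A triple $(A,\lambda,\iota)$ over an algebraically closed field of characteristic $p$ is determined by the specialization of $\mu_w$ at it.
\end{enumerate}
\end{cor}

\begin{proof}
The indices of the unit coefficients of $f$ form a nonempty subset of $\UU$ that is stable under $\SL_g(\ZZ)$. This suffices for $g=1$. For $g\geq2$, this subset contains a form congruent to $vx_1x_2$ for some $v\in\FF_p^\times$. The orbit of $vx_1x_2$ under $\SL_g(\FF_p)$ contains nonzero multiples of $x_ix_j$ and of $x_i(x_i+x_j)$ for all $i\neq j$. These span $B/pB$. Now apply Theorem \ref{main}, Lemma \ref{maximal} and the two preceding corollaries.
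\end{proof}

The denominators are needed even if we use all weights and all congruences among them.

\begin{prop}\label{leech}
Let $g=24$, and let $p$ be any prime. The theta series of the Leech lattice does not lie in the closure of the $W[1/p]$-algebra generated by all the series $E_w|\varphi$.
\end{prop}

\begin{proof}
Let $2T$ and $2T'$ be Gram matrices of the Leech lattice and of $D_{24}^+$. Both lattices are even, unimodular and orthogonally indecomposable.

Neither $T$ nor $T'$ is a sum of two nonzero positive semidefinite half-integral matrices. Such a decomposition would embed the lattice in an orthogonal sum $M_1\perp M_2$ of positive definite integral lattices, with both projections nonzero. A unimodular sublattice is an orthogonal summand. By the uniqueness of the decomposition into indecomposable summands \cite[105:1]{OM}, it would lie in $M_1$ or $M_2$, a contradiction.

Write $a(F;\cdot)$ for the coefficients of $F$. For forms of level one, it follows that
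\begin{equation}\label{leibniz}
a(F_1F_2;T)=a(F_1;0)\,a(F_2;T)+a(F_1;T)\,a(F_2;0),
\end{equation}
and similarly for $T'$.

The two lattices lie in the same genus. So there is an $h\in\GL_g(\ZZ_p)$ with $hT'=T$, and $\det h=\pm1$. Such an $h$ fixes all classical scalar forms of even weight. By \eqref{leibniz}, the forms $F\in V[1/p]$ of level one that satisfy
\[
a(hF;0)=a(F;0),\qquad a(hF;T)=a(F;T')
\]
form a closed subalgebra. It contains every $E_w|\varphi$, because $a_w(T)$ depends only on the genus of $T$. It does not contain the Leech theta series, which has weight $12$, a nonzero coefficient at $T$, and coefficient zero at $T'$.
\end{proof}

\section{Linear independence of Serre--Tate expansions}\label{secindep}

The group $\GL(B)$ acts on $k[[t]]=k[[B]]$ by $[b]\mapsto[\alpha b]$. It is the full automorphism group of the Serre--Tate torus. By a \emph{chart}, we mean an embedding
\[
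e=\alpha\circ e_x\colon\F\hookrightarrow\LL,\qquad x\in X(k),\quad\alpha\in\GL(B).
\]
Two charts $e,e'$ are \emph{isogenous} if $e'=e\circ\gamma$ for some $\gamma\in G$. Isogenous charts have the same image, so they must be excluded from any independence statement.

\begin{thm}\label{indep}
Let $e_1,\dots,e_r$ be charts, no two of which are isogenous. If $f_1,\dots,f_r\in\F$ satisfy
\[
e_1(f_1)+\dots+e_r(f_r)\in k,
\]
then every $f_i$ is constant.
\end{thm}

\begin{proof}
Write $e_i=\alpha_i\circ e_{x_i}$, and suppose that $f_1\notin k$. Let $Z\subset\LL$ be the compositum of the fields $e_i(\F)$. It is separable algebraic over a finitely generated extension of $k$. View $e_i$ as a point of $X(Z)$, and put
\[
\chi_i=Q_{e_i}\circ\alpha_i^{-1}\colon B\to\widehat Z .
\]
The image of $\chi_i(b)$ in $\widehat{\LL}$ is the class of $[b]$, so $\chi_i$ is injective. We shall show that $\chi_i=\chi_j$ for some $i\neq j$. Proposition \ref{isogeny}, applied over a separable closure of $Z$, then says that $e_i$ and $e_j$ are isogenous, which is a contradiction.

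\emph{Step 1: Taylor series of Kummer classes.}
Choose a separating transcendence basis $z_1,\dots,z_D$ of $Z/k$. There is a unique $k$-algebra map $\partial\colon Z\to Z[[s_1,\dots,s_D]]$ that lifts the identity and sends $z_l$ to $z_l+s_l$. Put $I_m=(s_1^{p^m},\dots,s_D^{p^m})$. Expansion in the $p$-basis $z_l$ shows that $\partial v\equiv v\bmod I_m$ if and only if $v\in Z^{p^m}$. Hence $v\mapsto\partial v/v$ induces an injective homomorphism of $\ZZ_p$-modules
\[
U\colon\widehat Z\longrightarrow 1+(s_1,\dots,s_D)Z[[s]] .
\]
In particular, $\widehat Z$ is torsion-free. Put $U_i(b)=U(\chi_i(b))$.

\emph{Step 2: linear dependence.}
Let $b$ be a nonzero element of $\alpha_1(\supp f_1)$, and let $m$ be so large that $b\notin p^mB$. The component of the given relation in $\LL_b$ is
\[
\sum_iv_i=0,\qquad v_i=e_i\bigl((f_i)_{\alpha_i^{-1}b\bmod p^m}\bigr)\in Z .
\]
Here $v_1\neq0$. By \eqref{key}, each nonzero $v_i$ represents $\chi_i(b)$ modulo $p^m$-th powers. Applying $\partial$ gives
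\[
\sum_iv_i\,U_i(b)\equiv0\pmod{I_m}.
\]
The spaces of linear relations among the $U_i(b)$ modulo $I_m$ thus form a decreasing sequence of nonzero subspaces of $Z^r$. So $U_1(b),\dots,U_r(b)$ are linearly dependent over $Z$.

\emph{Step 3: two of the series coincide.}
By Lemma \ref{support}, the set $\alpha_1(\supp f_1)$ is stable under multiplication by $1+p^a\ZZ_p$ for some $a\geq1$. So the series $U_i(b)^{1+p^an}$, $1\leq i\leq r$, are linearly dependent for every integer $n\geq0$.

Take $r$ independent sets of variables $s^{(1)},\dots,s^{(r)}$. For each permutation $\pi$ of $\{1,\dots,r\}$, put $Y_\pi=\prod_lU_{\pi(l)}(b)(s^{(l)})$. The determinant of the matrix $\bigl(U_i(b)(s^{(l)})^{1+p^an}\bigr)_{l,i}$ vanishes, so
\[
\sum_\pi\operatorname{sgn}(\pi)\,Y_\pi\,\bigl(Y_\pi^{p^a}\bigr)^n=0\qquad(n\geq0).
\]
By Vandermonde's determinant, $Y_{\mathrm{id}}^{p^a}=Y_\pi^{p^a}$ for some $\pi\neq\mathrm{id}$. Hence $Y_{\mathrm{id}}=Y_\pi$. Choose $l$ with $\pi(l)\neq l$, and set all variables other than $s^{(l)}$ equal to zero. We get $U_l(b)=U_{\pi(l)}(b)$, and so $\chi_l(b)=\chi_{\pi(l)}(b)$.

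\emph{Step 4: conclusion.}
The finitely many submodules $\{b:\chi_i(b)=\chi_j(b)\}$, $i\neq j$, therefore cover $\alpha_1(\supp f_1)$. By Lemma \ref{support}, one of them has rank $d$. It equals $B$, because $\widehat Z$ is torsion-free.
\end{proof}

\begin{cor}\label{scalars}
Let $x\in X(k)$, and suppose that its abelian variety $A$ is not isogenous to a power of an elliptic curve. Let $a_1,\dots,a_r\in\ZZ_p^\times$ be distinct, and let $f_1,\dots,f_r\in\overline V$ be nonconstant. Then $1$ and the $r$ power series
\[
e_x(f_i)\bigl((1+t_1)^{a_i}-1,\dots,(1+t_d)^{a_i}-1\bigr)
\]
are linearly independent over $k$.
\end{cor}

\begin{proof}
By Theorem \ref{indep}, it suffices to show that no $\gamma\in G$ fixing $x$ acts on $B$ by a scalar other than $1$. Such a $\gamma$ would come from a self-quasi-isogeny $\phi$ of $A$ with $\phi^\dagger\phi=\nu$, where $\dagger$ is the Rosati involution. It would act by a scalar $c$ on the connected part of $A[p^\infty]$, and by $\nu/c\neq c$ on the \'etale part.

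Then $\phi+\phi^\dagger$ is a scalar, hence rational, and $\phi^\dagger\neq\phi$. By positivity of $\dagger$, the algebra $\QQ[\phi]$ is an imaginary quadratic field. It acts on the Lie algebra of the canonical lift of $A$ through a single embedding. So the canonical lift, and therefore $A$, is isogenous to a power of an elliptic curve. This contradicts the hypothesis.
\end{proof}

\begin{rmk}
Specialize $\mu_w$ at a point over $W$ whose reduction is as in Corollary \ref{scalars}. We get a $W$-valued measure on $B$. By \eqref{amice}, its reduction corresponds to the Serre--Tate expansion of $\mu_w(\UU)$. The corollary shows that each of its $p-1$ eigencomponents under scaling by $(p-1)$-st roots of unity has $\mu$-invariant zero.

This does not prove the vanishing of $\mu$-invariants of $p$-adic $L$-functions in higher rank. Those arise by pushing such measures forward along maps with fibers of positive dimension, and our argument does not control such sums.
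\end{rmk}

\section{Remarks about the case $g=1$}\label{secone}

For $g=1$, we have $B=\ZZ_p$, and a form mod $p$ is spanning exactly when it is not a $p$-th power. Every nonzero partial sum over a residue class prime to $p$ is a denominator. Proposition \ref{field} needs only one partial sum for each $m$. For example, let $\tau$ be Ramanujan's function. For every prime $p$, the series
\[
\sum_{n\equiv1\bmod p^m}\tau(n)q^n\qquad(m=1,2,\dots)
\]
generate, modulo $p$, the function field of the Igusa tower of level one.

Finally, let $x$ be an ordinary elliptic curve over $k$, with endomorphism algebra $K\subset\QQ_p$. Its stabilizer in $G$ acts on $B$ through the ratios $\bar\phi/\phi$, for $\phi\in K^\times$ prime to $p$. Theorem \ref{indep} says that, for nonconstant $f_i$, the series $e_x(f_i)((1+t)^{a_i}-1)$ are linearly independent when the $a_i\in\ZZ_p^\times$ are distinct modulo these ratios. This recovers the elliptic modular case of Hida's theorem \cite{Hi10}.

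\end{document}
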